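\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Exceptional morphisms from modular curves\\ to the Fermat quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Exceptional morphisms between modular curves occur in infinite families: we construct infinitely many essentially different parametrizations of the Fermat quartic $X_0(64)$ by congruence modular functions. We also determine the quaternion algebras over $\Q$ whose Shimura curves dominate it.
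\end{abstract}

\section{Introduction}
Let $B$ be an indefinite quaternion algebra over $\Q$, possibly $M_2(\Q)$, and let its norm one group $B^1$ act on the upper half-plane $\HH$. A \emph{$B$-parametrization} of a complex curve $C$ of genus at least $2$ is a nonconstant holomorphic map $u\colon\HH\to C$ invariant under a congruence subgroup of $B^1$. We omit $B$ when $B=M_2(\Q)$. Put
$$
\Gamma_u=\{\gamma\in\PSL_2(\R)\colon u\circ\gamma=u\}\,,
$$
let $X_u$ be the compactification of $\Gamma_u\backslash\HH$, and let $\deg u$ be the degree of the induced morphism $X_u\to C$. This morphism is what remains of $u$ after every modular quotient has been removed. We call $u$ \emph{exceptional} if $\deg u>1$. The parametrizations $u$ and $\sigma\circ u\circ\gamma$, with $\sigma\in\Aut(C)$ and $\gamma\in\PSL_2(\R)$, are called \emph{equivalent}, and they have the same degree. Thus raising the level or composing with a degeneracy map produces nothing new.

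Nonmodular automorphisms are rare. For $X_0(N)$ of genus at least $2$ they exist only for $N=37,63,108$ (\cite{KM}, \cite{El}, \cite{Ha}). Baker and Hasegawa \cite{BH} treated $X_0^+(p)$, and Gonz\'alez \cite{Go} showed that $X_{\operatorname{split}}(p)$ has no nontrivial automorphism for $p>11$. They are conjectured not to exist in large genus, by Dose, Lido and Mercuri \cite{DLM} for modular curves and by Kontogeorgis and Rotger \cite{KR} for Shimura curves. As for morphisms, Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen \cite{BGGP} proved that there are finitely many new modular curves over $\Q$ of each genus $g\geq2$, and conjectured the same without the word ``new''.

This work suggests that exceptional morphisms should be sporadic too. We prove that they are not, even when the target is a fixed modular curve. Let $F$ be the Fermat quartic $x^4+y^4=1$, which is isomorphic to $X_0(64)$ (cf. \cite{TY}), and let $\varphi$ be Euler's function.

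\begin{teo}\label{teo1}
For every odd $N\geq3$ there is a parametrization $u_N$ of $F$, invariant under $\Gamma(8N^2)$, such that
$$
\deg u_N\geq\varphi(N)/2\,,\qquad \operatorname{genus}(X_{u_N})\geq\varphi(N)+1\,.
$$
In particular, $u_N$ is exceptional for $N\geq5$, and $F$ has infinitely many inequivalent exceptional parametrizations.
\end{teo}

\begin{teo}\label{teo2}
The curve $F$ has a $B$-parametrization if and only if $\Q(i)$ splits $B$. In that case it has $B$-parametrizations of arbitrarily large degree, and hence infinitely many inequivalent exceptional ones.
\end{teo}

The coordinates of $u_N$ are explicit quotients of binary theta series. They belong to a continuous deformation of Jacobi's identity $\theta_{10}^4+\theta_{01}^4=\theta_{00}^4$, which comes from a map of a Picard modular surface onto $F$. The geometry of this surface is known. It is the ball quotient of weights $(2,2,2,1,1)/4$ in \cite{DM}, Matsumoto \cite{Ma} expressed its coordinates by theta constants, and maps of this kind are among the forgetful maps studied by Deraux \cite{De}. Proposition \ref{identity} is in substance a form of Matsumoto's formulas, which we derive from Thomae's. Our contribution is to restrict this map to the modular and Shimura curves on the surface, and to prove that the restrictions have unbounded degree. We know of no earlier infinite family of inequivalent exceptional parametrizations of one curve of genus at least $2$.

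We do not classify the parametrizations of $F$, and we do not prove that unitary Shimura varieties are the only source of such families. The conjectures quoted above concern automorphisms and target curves, so our results do not contradict them.

\section{General facts}
The group $\Gamma_u$ is closed, and it contains no one-parameter subgroup because the fibres of $u$ are discrete. Hence it is discrete. It contains a lattice, so it is one. The map $\Gamma_u\backslash\HH\to C$ extends over the cusps since $C$ is compact and hyperbolic.

\vskip0.2cm
For $j,k\in\{0,1\}$, set
$$
\theta_{jk}(w,\tau)=\sum_{n\in\Z+j/2}e^{\pi in^2\tau+2\pi in(w+k/2)}\,,\qquad\theta_{jk}=\theta_{jk}(0,\tau)\,.
$$
Throughout, $q^r=e^{\pi ir\tau}$ and $\cO=\Z[i]$. Define the even entire function
$$
f(w)=e^{\pi w^2/2}\,\theta_{01}(w,i)\,,\qquad\kappa=f(0)\,.
$$
Jacobi's inversion formula at $\tau=i$ gives
\begin{equation}\label{fi}
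f(iw)=e^{\pi w^2/2}\,\theta_{10}(w,i)\,.
\end{equation}
With $\rho=e^{-\pi}$, there are positive constants $c_1,c_2$ such that
\begin{align*}
\theta_{01}(w,i)&=c_1\prod_{n\geq1}(1-2\rho^{2n-1}\cos2\pi w+\rho^{4n-2})\,,\\
\theta_{10}(w,i)&=c_2\cos\pi w\prod_{n\geq1}(1+2\rho^{2n}\cos2\pi w+\rho^{4n})\,.
\end{align*}
These products show that:
\begin{itemize}
\item[(a)] $\theta_{01}(w,i)>0$ for $w\in\R$, and $f(w)=\kappa(1+c_0w^2+O(w^4))$ with $c_0>0$;
\item[(b)] on $\R$, the function $|\theta_{10}(w,i)|$ is even, has period $1$, and decreases strictly to $0$ on $[0,1/2]$.
\end{itemize}

For $\Omega$ in the Siegel space $\HH_3$ and a characteristic $m=[m';m'']$ with $m',m''\in\{0,1\}^3$, put
$$
\theta[m](\Omega)=\sum_{n\in\Z^3+m'/2}e^{\pi i\,{}^tn\Omega n+\pi i\,{}^tnm''}\,.
$$
The parity of $m$ is that of ${}^tm'm''$, and $36$ characteristics are even. We use three classical results.

\begin{itemize}
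\item[(c)] If $\gamma\in\Sp_6(\Z)$ is congruent to $1$ modulo $8$, then $\theta[m](\gamma\Omega)$ equals $\theta[m](\Omega)$ times a nonzero factor independent of $m$ (\cite{Ig}, Chapter V).

\item[(d)] Let $\Omega$ be a period matrix of a hyperelliptic curve of genus $3$ whose set of branch points contains $\infty$. Characteristics correspond to theta characteristics of the curve, compatibly with automorphisms. Points of order dividing $2$ correspond to even sets of branch points modulo complement, with symmetric difference as the sum. Exactly one even characteristic $m_0$ has $\theta[m_0](\Omega)=0$. The odd characteristics are the $m_0+S$ with $|S|=2$, and the other even ones are the $m_0+S$ with $|S|=4$. For the latter, Thomae's formula reads
$$
\theta[m_0+S](\Omega)^4=\pm\mu\,\Delta(S)\Delta(S^c)\,.
$$
Here $\mu\neq0$ is independent of $S$, and $\Delta(S)$ is the product of the differences of the finite points of $S$ (\cite{Mu}, Chapter IIIa, \S\S5, 6, 8).

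\item[(e)] For a function $\xi\colon\cO/M\cO\to\C$, put $\Theta_\xi(\tau)=\sum_{\beta\in\cO}\xi(\beta)q^{|\beta|^2/M}$. If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, $b\equiv c\equiv0\pmod{2M}$ and $d\equiv1\pmod4$, then
$$
\Theta_\xi(\gamma\tau)=(c\tau+d)\,\Theta_{\xi_d}(\tau)\,,\qquad\xi_d(\beta)=\xi(d\beta)
$$
(Proposition 2.1 of \cite{Sh73}).
\end{itemize}

\section{A deformation of Jacobi's identity}
On the domain $\BB=\{(z,\tau)\in\C^2\colon\im\tau>|z|^2/2\}$, consider
\begin{align*}
P(z,\tau)&=\sum_{\alpha\in\cO}(-1)^{\re\alpha}f(\alpha z)\,q^{|\alpha|^2}\,,\\
Q(z,\tau)&=\sum_{\alpha\in\frac12+\cO}f(\alpha z)\,q^{|\alpha|^2}\,,\\
R(z,\tau)&=\sum_{\alpha\in\frac12+\cO}(-1)^{\im\alpha}f(\alpha z)\,q^{|\alpha|^2}\,.
\end{align*}
A star denotes the substitution of $iz$ for $z$. At $z=0$, with or without stars,
\begin{equation}\label{zero}
P=\kappa\,\theta_{01}\theta_{00}\,,\qquad Q=\kappa\,\theta_{10}\theta_{00}\,,\qquad R=\kappa\,\theta_{10}\theta_{01}\,.
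\end{equation}

These series are theta constants. Set $w={}^t(z,iz)$ and
$$
\Omega(z,\tau)=\begin{pmatrix}i&{}^tw\\w&\tau I_2-\frac i2\,w\,{}^tw\end{pmatrix}\,.
$$
For $n=(n_0,n_1,n_2)\in\R^3$ and $\alpha=n_1+in_2$, we have
\begin{align*}
{}^tn\,\Omega\,n&=in_0^2+2n_0\alpha z+\tau|\alpha|^2-\tfrac i2(\alpha z)^2\,,\\
{}^tn\,(\im\Omega)\,n&=(n_0+\im\alpha z)^2+(\im\tau-|z|^2/2)|\alpha|^2\,.
\end{align*}
Thus $\Omega(z,\tau)\in\HH_3$ exactly when $(z,\tau)\in\BB$. Summing first over $n_0$,
\begin{equation}\label{FJ}
\theta[j\,\delta_1\delta_2;k\,\epsilon_1\epsilon_2]=\sum_{\alpha\in\frac{\delta_1+i\delta_2}2+\cO}e^{\pi i(\epsilon_1\re\alpha+\epsilon_2\im\alpha)}\,e^{\pi(\alpha z)^2/2}\,\theta_{jk}(\alpha z,i)\,q^{|\alpha|^2}\,.
\end{equation}
Together with (\ref{fi}), this gives
\begin{equation}\label{chars}
\begin{array}{lll}
P=\theta[000;110]\,,&Q=\theta[010;100]\,,&R=\theta[010;101]\,,\\[3pt]
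P^*=\theta[100;010]\,,&Q^*=\theta[110;000]\,,&R^*=\theta[110;001]\,.
\end{array}
\end{equation}

Let $e=\operatorname{diag}(1,0,0)$, $U=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $W=\operatorname{diag}(0,U)$ and
$$
J=\begin{pmatrix}W&-e\\e&W\end{pmatrix}\in\Sp_6(\Z)\,.
$$
Then $J^2=-1$, and $J$ fixes every $\Omega(z,\tau)$. Indeed, $J$ is inversion in the first variable followed by the rotation $U$ of the other two. The inversion replaces $w$ by $w/i$ in the definition of $\Omega(z,\tau)$, and $U(w/i)=w$. The diagonals of $e\,{}^tW$ and $W\,{}^te$ vanish, so $J$ acts linearly on characteristics:
\begin{equation}\label{action}
J\,[j\,\delta_1\delta_2;k\,\epsilon_1\epsilon_2]=[k\,\delta_2\delta_1;j\,\epsilon_2\epsilon_1]\,.
\end{equation}

\begin{prop}\label{identity}
The meromorphic functions $x=R^*/P$ and $y=R/Q$ on $\BB$ satisfy $x^4+y^4=1$. They define a holomorphic map $\Phi\colon\BB\to F$.
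\end{prop}

\noindent{\bf Proof.}
First we identify the principally polarized abelian threefold $A$ with period matrix $\Omega(z,\tau)$, for general $(z,\tau)$. At $z=0$ the period matrix is diagonal, and the $27$ products of three even theta constants of genus one are nonzero. Four more even characteristics have $j=k=1$ and either $(\delta_1,\delta_2,\epsilon_1)=(1,0,1)$ or $(\delta_1,\delta_2,\epsilon_2)=(0,1,1)$. For these, the coefficient of $q^{1/4}$ in (\ref{FJ}) is a nonzero multiple of $\theta_{11}(z/2,i)$ or of $\theta_{11}(iz/2,i)$. So at most five even theta constants vanish on a dense open subset of $\BB$. A decomposable threefold has an elliptic factor, and hence at least six vanishing even theta constants. Therefore, on this open set, $A$ is indecomposable and is the Jacobian of a smooth curve $Y$ (see \cite{OU}).

If $Y$ were not hyperelliptic, Torelli's theorem would give $\Aut(Y)\times\{\pm1\}$ as the group of polarized automorphisms of $A$, and $-1$ would not be a square. Since $J^2=-1$, the curve $Y$ is hyperelliptic, and $J$ comes from an automorphism whose square is the hyperelliptic involution. It induces an involution of the projective line, which we take to be the change of sign. Its square fixes all points of $Y$ above $0$ and $\infty$, so these are branch points. Write the other six as $\pm a_1,\pm a_2,\pm a_3$, and put $A_r=a_r^2$.

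Next we locate the characteristics (\ref{chars}) in the description (d). Put $D(m)=m+Jm$. The characteristic $m_0$ is fixed by $J$. By (\ref{action}), a fixed characteristic has the parity of its first entry. Hence $m_0$ has first entry $0$, and $m_0+D(m)$ is odd exactly when $j\neq k$. On the other hand, write $m=m_0+S$ with $|S|=4$ and $0\in S$. Then $D(m)$ is the symmetric difference of $S$ and $-S$, and there are three cases.
\begin{itemize}
\item If $\infty\in S$, then $D(m)$ has $0$ or $4$ elements, and $m_0+D(m)$ is even.
\item If $S$ contains one point of each pair $\pm a_r$, then $D(m)$ is the class of $\{0,\infty\}$. There are eight such sets.
\item Otherwise $S=\{0,a_r,-a_r,\pm a_s\}$ with $r\neq s$, and $D(m)=\{a_s,-a_s\}$. For each $s$ there are four such sets. They form two $J$-orbits, one for each choice of $r$.
\end{itemize}
When $j\neq k$, the value $D(m)$ is determined by $(\delta_1+\delta_2,\epsilon_1+\epsilon_2)$ modulo $2$. The value $(0,0)$ is taken by eight even characteristics, so it corresponds to the second case. The columns of (\ref{chars}) give the values $(0,1)$, $(1,0)$, $(1,1)$. They therefore belong to the third case, and we may number the $a_s$ so that they have $s=1,2,3$, respectively. By (\ref{action}), the two entries of a column lie in different $J$-orbits.

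For $S=\{0,a_r,-a_r,\pm a_s\}$ and $\{r,s,t\}=\{1,2,3\}$, we have
$$
\Delta(S)\Delta(S^c)=\pm4a_1a_2a_3\,T_{rs}\,,\qquad T_{rs}=A_r(A_r-A_s)(A_s-A_t)\,.
$$
Moreover,
$$
\frac{T_{13}}{T_{12}}=\pm\frac{A_1-A_3}{A_1-A_2}\,,\qquad\frac{T_{23}}{T_{21}}=\pm\frac{A_3-A_2}{A_1-A_2}\,,
$$
and the two fractions on the right add up to $1$. Thomae's formula now gives a relation
\begin{equation}\label{cand}
\pm(R'/Q')^4\pm(R''/P')^4=1\,,
\end{equation}
where $\{R',R''\}=\{R,R^*\}$, $Q'\in\{Q,Q^*\}$ and $P'\in\{P,P^*\}$. There are finitely many such relations and $\BB$ is connected, so one of them holds identically. Replacing $z$ by $iz$ if necessary, we may assume that $R'=R$. At $z=0$, by (\ref{zero}), it reads $\pm\theta_{01}^4\pm\theta_{10}^4=\theta_{00}^4$. Since
$$
\theta_{01}^4=1-8q+O(q^2)\,,\quad\theta_{10}^4=16q+O(q^3)\,,\quad\theta_{00}^4=1+8q+O(q^2)\,,
$$
both signs are positive.

It remains to determine $Q'$ and $P'$. Let $\lambda_{jk}=q\,d\log\theta_{jk}/dq$. By (a), the coefficients of $c_0z^2$ in $\log P$, $\log Q$ and $\log R$ are
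\begin{align*}
\ell_P&=\lambda_{01}-\lambda_{00}=-4q+O(q^3)\,,\\
\ell_Q&=\lambda_{10}-\lambda_{00}=\tfrac14-2q+O(q^2)\,,\\
\ell_R&=\lambda_{10}-\lambda_{01}=\tfrac14+2q+O(q^2)\,.
\end{align*}
The starred functions have the opposite coefficients. Set $\sigma=1$ if $Q'=Q$ and $\sigma=-1$ otherwise, and define $\sigma'$ likewise for $P'$. The coefficient of $z^2$ in (\ref{cand}) yields
$$
\theta_{01}^4(\ell_R-\sigma\ell_Q)=\theta_{10}^4(\ell_R+\sigma'\ell_P)\,.
$$
The constant terms force $\sigma=1$. As $\ell_R-\ell_Q=-\ell_P$, the coefficients of $q^2$ then give $-32=32-64\sigma'$. Hence $\sigma'=1$, which proves the identity.

Finally, a meromorphic map from a smooth complex surface to $F$ is holomorphic. Indeed, its indeterminacy is resolved by blowing up points, and the exceptional rational curves must be contracted.
\hfill$\Box$

\section{Preliminary lemmas}
For $t\in\R$, define
$$
\iota_t\colon\HH\to\BB\,,\quad\iota_t(\tau)=(t,\tau+it^2/2)\,,\qquad v_t=\Phi\circ\iota_t\,.
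$$
The restrictions of $P$, $Q$, $R$ along $\iota_t$ are given by their defining series, with $f(\alpha z)$ replaced by $f^\natural(\alpha t)$, where $f^\natural(w)=e^{-\pi|w|^2/2}f(w)$. For $R^*$ one takes $f^\natural(i\alpha t)$.

\begin{lema}\label{expansion}
As $\im\tau\to\infty$, the coordinates of $v_t$ satisfy
$$
x=c(t)\,q^{1/4}+O(q^{5/4})\,,\qquad y=1+O(q)\,,\qquad c(t)=\frac2\kappa\,\theta_{10}(t/2,i)\,.
$$
\end{lema}

\noindent{\bf Proof.}
The series for $P$ is $\kappa+O(q)$. In the other three, the lowest power of $q$ comes from $\alpha=\pm1/2$. For $Q$ and $R$ its coefficient is $2\theta_{01}(t/2,i)$, which is nonzero by (a). For $R^*$ it is $2\theta_{10}(t/2,i)$, by (\ref{fi}).
\hfill$\Box$

\begin{lema}\label{modular}
Let $N$ be odd and put $u_N(\tau)=v_{4/N}(\tau/N^2)$. Then $u_N$ is invariant under $\Gamma(8N^2)$. More generally, if $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, $b\equiv c\equiv0\pmod{8N^2}$ and $d\equiv1\pmod4$, then
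$$
u_N(\gamma\tau)=v_{4d/N}(\tau/N^2)\,.
$$
\end{lema}

\noindent{\bf Proof.}
For real $w_1,w_2$, we have
$$
f^\natural(w_1+iw_2)=\sum_{n\in\Z}(-1)^ne^{-\pi(n+w_2)^2+\pi i(2n+w_2)w_1}\,.
$$
Shifting $n$, we get $f^\natural(w+\lambda)=e^{\pi i\im(\overline\lambda w)}f^\natural(w)$ for $\lambda\in2\cO$. Take $t=4/N$ and $\beta=2\alpha\in\cO$, so that $\alpha t=2\beta/N$. It follows that $f^\natural(\alpha t)$ and $f^\natural(i\alpha t)$ depend only on $\beta$ modulo $N^2$. The signs and the ranges of summation in $P$, $Q$, $R$ depend only on $\beta$ modulo $4$.

Hence each of $P$, $Q$, $R$, $R^*$, evaluated at $\iota_t(\tau/N^2)$, is a series $\Theta_\xi(\tau)$ as in (e) with $M=4N^2$. For $d\equiv1\pmod4$, replacing $\xi$ by $\xi_d$ amounts to replacing $t$ by $dt$. The factor $c\tau+d$ in (e) cancels in the quotients $x$ and $y$, which gives the formula. If $\gamma\in\Gamma(8N^2)$, then $\xi_d=\xi$.
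\hfill$\Box$

\begin{lema}\label{semi}
Let $u$ and $w_1,w_2,\dots$ be parametrizations of $C$ by arbitrary indefinite quaternion algebras. If $w_n\to u$ locally uniformly on $\HH$, then $\deg w_n\geq\deg u$ for all large $n$.
\end{lema}

\noindent{\bf Proof.}
Let $d=\deg u$. A general point $p\in C$ has preimages $\tau_1,\dots,\tau_d\in\HH$ under $u$ which are pairwise inequivalent under $\Gamma_u$. By Hurwitz's theorem, for large $n$ there are points $\tau_{j,n}\to\tau_j$ with $w_n(\tau_{j,n})=p$.

Suppose that $\deg w_n<d$ for infinitely many $n$. Along a subsequence, there are fixed indices $j\neq k$ and elements $\gamma_n\in\Gamma_{w_n}$ with $\gamma_n\tau_{j,n}=\tau_{k,n}$. The action of $\PSL_2(\R)$ on $\HH$ is proper, so we may assume that $\gamma_n$ converges to some $\gamma$. Then $u\circ\gamma=u$ and $\gamma\tau_j=\tau_k$, contrary to the choice of the $\tau_j$.
\hfill$\Box$

\vskip0.2cm
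Let $V=\Q^6$ with its symplectic form $E$. We make $V$ a vector space over $\Q(i)$ by letting $i$ act as $J$. Then
$$
H(v,v')=E(Jv,v')+iE(v,v')
$$
is a Hermitian form, and its unitary group $G$ is the centralizer of $J$ in $\Sp_6$. The first pair of symplectic coordinates spans a nondegenerate line over $\Q(i)$. Its orthogonal complement contains a $J$-stable Lagrangian, so it is a hyperbolic plane. Changing the sign of $H$ if necessary, we assume that $H$ has signature $(2,1)$.

\begin{lema}\label{ball}
The map $\Omega$ identifies $\BB$ with the ball of negative lines in $V\otimes\R$, with its usual action of $G(\R)$. The map $\Phi$ is invariant under the group $\Lambda$ of elements of $G(\Q)\cap\Sp_6(\Z)$ that are congruent to $1$ modulo $8$.
\end{lema}

\noindent{\bf Proof.}
A point of $\HH_3$ is a complex structure $I$ on $V\otimes\R$ polarized by $E$. It is fixed by $J$ exactly when $I$ commutes with $J$. In that case the subspaces on which $I=J$ and $I=-J$ are orthogonal, and $H$ is definite on them with opposite signs. Conversely, every such decomposition determines $I$. So the fixed locus of $J$ is the ball of negative lines, a connected complex surface on which $G(\R)$ acts holomorphically.

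The subset $\Omega(\BB)$ of this surface is open, by dimension. It is closed because it is the intersection of $\HH_3$ with the closed set $\Omega(\C^2)$. This proves the first assertion. The second follows from (c) and (\ref{chars}).
\hfill$\Box$

\vskip0.2cm
For a positive vector $v\in V\otimes\R$, the negative lines orthogonal to $v$ form a disc $D_v\subset\BB$. A \emph{geodesic embedding} is a biholomorphism from $\HH$ onto some $D_v$. The group $G(\R)$ acts transitively on these embeddings, because it is transitive on positive lines and $\SU(v^\perp)(\R)\simeq\SL_2(\R)$ induces all automorphisms of $D_v$. The domain $\BB$ is the image of the unit ball under a projective transformation, and all automorphisms of the ball are projective. Hence the discs $D_v$ are the intersections of $\BB$ with complex lines. In particular, every $\iota_t$ is a geodesic embedding.

\section{Proof of Theorems \ref{teo1} and \ref{teo2}}
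\noindent{\bf Proof of Theorem \ref{teo1}.}
Let $N\geq3$ be odd and let $d$ be prime to $N$. Then $2d/N\not\equiv1/2\pmod\Z$, so $c(4d/N)\neq0$ by (b). By Lemmas \ref{expansion} and \ref{modular}, $u_N$ is a parametrization of $F$ invariant under $\Gamma(8N^2)$.

Choose positive integers $d\equiv1\pmod4$ representing the $\varphi(N)/2$ classes of $(\Z/N\Z)^*/\{\pm1\}$. For each of them, choose a matrix $\gamma_d$ as in Lemma \ref{modular} with lower right entry $d$ modulo $8N^2$. Replacing $d$ by that entry changes neither its class nor its residue modulo $4$. The same two lemmas show that the cusp $\gamma_d\infty$ maps to the point $(0,1)\in F$, and that
\begin{equation}\label{lead}
x(u_N(\gamma_d\tau))\sim c(4d/N)\,e^{\pi i\tau/(4N^2)}\qquad\text{as }\im\tau\to\infty\,.
\end{equation}

We claim that these cusps are distinct on $X_{u_N}$. Suppose that $\gamma_d\infty$ and $\gamma_{d'}\infty$ are equivalent under $\Gamma_{u_N}$. Then there are real numbers $r>0$ and $s$ such that
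$$
u_N(\gamma_{d'}\tau)=u_N(\gamma_d(r\tau+s))\,.
$$
Comparing absolute values in (\ref{lead}), we get $r=1$ and $|c(4d/N)|=|c(4d'/N)|$. By (b), this implies $2d\equiv\pm2d'\pmod N$. As $N$ is odd, $d$ and $d'$ lie in the same class, which proves the claim.

Thus the fibre of $X_{u_N}\to F$ over $(0,1)$ has at least $\varphi(N)/2$ points, and $\deg u_N\geq\varphi(N)/2$. Since $F$ has genus $3$, the Riemann--Hurwitz formula gives $\operatorname{genus}(X_{u_N})\geq2\deg u_N+1$. The degrees are unbounded, so the $u_N$ fall into infinitely many equivalence classes.
\hfill$\Box$

\vskip0.2cm
\noindent{\bf Proof of Theorem \ref{teo2}.}
Assume that $F$ has a $B$-parametrization. The curve $F$ covers $Y^2=1-x^4$, an elliptic curve with complex multiplication by $\Q(i)$. So this elliptic curve is a factor, over $\C$, of the Jacobian of a Shimura curve attached to $B$.

By the Jacquet--Langlands correspondence \cite{JL} and Faltings' isogeny theorem, this Jacobian is isogenous to a product of abelian varieties $A_h$ attached to newforms $h$ of weight $2$ which are square-integrable at every prime ramified in $B$ (cf. Chapter 3 of \cite{YZZ}). If $A_h$ has, over $\C$, an elliptic factor with complex multiplication by a field $K$, then $h$ is induced from a Hecke character of $K$ (Proposition 1.6 of \cite{Sh72}). Such a form belongs to the principal series at every prime split in $K$. Hence no prime ramified in $B$ splits in $\Q(i)$, and $\Q(i)$ splits $B$.

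Conversely, assume that $\Q(i)$ splits $B$. Since $B$ is indefinite, $B\simeq(-1,m)_\Q$ for some rational $m>0$. The form $H$ is isotropic, so it represents every rational number. Choose $v\in V$ with $H(v,v)=-m\det H>0$. The plane $v^\perp$ has determinant $-m$ modulo norms, and therefore $\SU(v^\perp)\simeq B^1$. This gives an embedding $\eta\colon B^1\to G$ over $\Q$. After composing it, if necessary, with conjugation by an element of $B$ of negative norm, there is an $\eta$-equivariant geodesic embedding $\iota\colon\HH\to D_v$.

For $g\in G(\Q)$, Lemma \ref{ball} shows that $\Phi\circ g\circ\iota$ is invariant under
$$
\{\gamma\in B^1\colon g\,\eta(\gamma)\,g^{-1}\in\Lambda\}\,,
$$
which is a congruence subgroup of $B^1$.

Fix an odd $N\geq3$, and take $g_\infty\in G(\R)$ with $g_\infty\circ\iota=\iota_{4/N}$. The group $G(\Q)$ is dense in $G(\R)$, by the Cayley transform. So there are $g_n\in G(\Q)$ tending to $g_\infty$, and the maps $w_n=\Phi\circ g_n\circ\iota$ converge locally uniformly to $v_{4/N}$. The limit is equivalent to $u_N$. In particular it is nonconstant, so $w_n$ is a $B$-parametrization for large $n$. By Lemma \ref{semi} and Theorem \ref{teo1},
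$$
\deg w_n\geq\deg u_N\geq\varphi(N)/2
$$
for large $n$. Since $N$ is arbitrary, the degrees are unbounded.
\hfill$\Box$

\begin{rem}
The map $\tau\mapsto u_N(8N^2\tau)$ is invariant under $\Gamma_1(64N^4)$. Thus Theorem \ref{teo1} gives infinitely many inequivalent exceptional morphisms $X_1(M)\to X_0(64)$ over $\C$.
\end{rem}

\begin{rem}
In \cite{KM} and \cite{Go}, the factors of the Jacobian with complex multiplication are set aside because their dimension is small compared with the genus. A morphism onto a fixed curve may involve only these factors, as it does here, since the Jacobian of $F$ is isogenous to $(\C/\cO)^3$. Theorem \ref{teo1} shows that, for morphisms, they cannot be set aside.
\end{rem}

\end{document}
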